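\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
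\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{On the irregular locus of binomial and multigraded $D$--modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points of $\PP^n$ at which a holonomic binomial $D$--module is irregular, and its slopes at the general point of every hypersurface. The answer is combinatorial. It holds, for every parameter, when the binomial ideal is replaced by any finitely generated module graded by any integer matrix. In the same generality we describe the $L$--characteristic variety without assuming holonomicity. For pointed matrices and generic parameters we also compute the dimension of the irregularity along every affine hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

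The hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GZK} are built from a toric ideal and a family of Euler operators. Dickenstein, Matusevich and Miller \cite{DMM} allowed a binomial ideal in place of the toric one, and Fern\'andez-Fern\'andez and Castro-Jim\'enez \cite{FC} found out when the resulting $D$--modules are regular. In this paper we find out where they are regular, and we allow any graded ideal.

Let $D$ be the Weyl algebra on $X=\C^n$ and let $R=\C[\partial_1,\dots,\partial_n]\subset D$. An integer $d\times n$ matrix $A$, with columns $a_1,\dots,a_n$, grades $D$ by $\deg x_j=-\deg\partial_j=a_j$. We say that $A$ is \emph{pointed} if some linear form is positive on all its columns. We make no assumption on $A$ before Section \ref{s:irr}. Put $E_i=\sum_ja_{ij}x_j\partial_j$. For $\beta\in\C^d$ and a graded ideal $I\subset R$, let
$$M_A(I,\beta)=D/\big(DI+D(E_1-\beta_1,\dots,E_d-\beta_d)\big).$$
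An associated prime of $I$ is \emph{active} if $-\beta$ is a quasidegree of the quotient of $R$ by the corresponding primary component.

Suppose that $A$ is pointed, $I$ is binomial and $M_A(I,\beta)$ is holonomic. Then \cite[Theorem 3.7]{FC} says that $M_A(I,\beta)$ is regular if and only if its active primes are homogeneous for the standard grading. Under the same three hypotheses, \cite[Theorem 4.3]{FC} gives the $L$--characteristic variety and the slopes along coordinate subspaces, by reduction to the toric case treated by Schulze and Walther \cite{SW}. For generic $\beta$, \cite[Theorem 5.1]{FC} gives the dimension of the irregularity along a coordinate hyperplane, extending \cite{F}.

Several later papers continue this work. Berkesch, Matusevich and Walther \cite{BMW} describe the singular locus of a holonomic binomial $D$--module as a union of discriminants. They also show that in the non-holonomic case every $L$--characteristic variety has a component of dimension greater than $n$. Hsiao \cite{Hs} recasts the slopes and the criterion of \cite{FC} in tropical terms. For toric ideals, Berkesch and Fern\'andez-Fern\'andez \cite{BF} compute the $L$--characteristic cycle at every parameter, and Tan \cite{Ta} proves that its multiplicities and the Gevrey dimensions are upper semicontinuous. The slopes in all these papers are taken along coordinate subspaces, while irregularity can be concentrated on a discriminant (Example \ref{ex:cubic}). The closest result for other hypersurfaces is due to Ito and Takeuchi \cite{IT}. They express the exponential factors of the Fourier transform of a regular holonomic module, at general singular points and at infinity, through the Puiseux expansions of certain critical values. Our formulas require no such expansions, and our proofs do not use their theorem.

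Our main result is Theorem \ref{t:main}. Let $M_A(I,\beta)$ be holonomic, with $A$, $I$ and $\beta$ otherwise arbitrary. Each active prime $\fp$ is then a rescaled toric ideal in the variables indexed by some set $J$. A face $\sigma$ of $\operatorname{conv}(0,a_j:j\in J)$ that does not contain $0$ defines a discriminant variety $\nabla_{\fp,\sigma}\subset X$ and a polyhedron
\begin{equation}\label{e:Q}
Q_{\fp,\sigma}=\{(\ell,s)\in(\R A_J)^*\times\R:\ \ell(a_j)=s\ \ (j\in\sigma),\ \ \ell(a_j)\le1\ \ (j\in J\setminus\sigma)\}.
\end{equation}
We prove that the slopes contributed by $\fp$ along $\nabla_{\fp,\sigma}$ are the heights $s>1$ of the vertices of $Q_{\fp,\sigma}$. The module is irregular at a point of $X$ exactly when the point lies on some $\nabla_{\fp,\sigma}$ for which such a vertex exists. It is irregular at a point at infinity exactly when some active prime is not homogeneous. The criterion of \cite{FC} is the special case in which $A$ is pointed, $I$ is binomial and the point is the origin. As far as we know, the description of the irregular locus is new already for toric ideals.

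In Section \ref{s:red} we use the Artin--Rees lemma to reduce from an arbitrary graded module to its active primes. In Section \ref{s:char} we remove all three hypotheses from the formula of \cite{FC} for the $L$--characteristic variety (Theorem \ref{t:char}). Section \ref{s:reg} contains the main theorem. Its proof uses a contact transformation that turns a discriminant into a coordinate subspace. In Section \ref{s:irr} we compute the dimension of the irregularity along any hypersurface of $X$ (Theorem \ref{t:irr}). That last formula is proved only for pointed $A$ and generic $\beta$. We do not study slopes at the special points of a hypersurface.

\section{Preliminaries on Euler--Koszul homology, umbrellas and microlocal slopes}

We write $\one=(1,\dots,1)$, $|u|=\sum_ju_j$ and $\bar\sigma=\{1,\dots,n\}\setminus\sigma$. The submatrix of $A$ with columns indexed by $\sigma$ is $A_\sigma$, and we often identify an index with its column. A family of vectors is \emph{homogeneous} if some linear form takes the value $1$ on all of them.

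\medskip\noindent\emph{Euler--Koszul homology} \cite{MMW}.
Throughout, $N$ is a finitely generated $A$--graded $R$--module. Its shifts are given by $N(\gamma)_\alpha=N_{\alpha+\gamma}$, and $\qdeg N$ is the Zariski closure in $\C^d$ of $\{\alpha:N_\alpha\ne0\}$. The rule $e_i(y)=(E_i-\beta_i-\alpha_i)y$, for $y$ of degree $\alpha$, defines commuting $D$--linear endomorphisms $e_1,\dots,e_d$ of $D\otimes_RN$. We denote their Koszul homology by $\HH_i(N)$. Thus $\HH_0((R/I)(\gamma))=M_A(I,\beta-\gamma)$.

Fix a graded irredundant primary decomposition of $0\subset N$. For an associated prime $\fp$, let $N^\fp$ be the quotient of $N$ by the $\fp$--primary component. We call $\fp$ \emph{active} if $-\beta\in\qdeg N^\fp$.

\medskip\noindent\emph{Graded primes.}
For a graded prime $\fp\subset R$ put
$$J=J(\fp)=\{j:\partial_j\notin\fp\},\qquad\delta(\fp)=\dim R/\fp-\rank A_J.$$
We have $\qdeg R/\fp=\C A_J$. If $g\in\C^d$ satisfies $gA_J=0$, then $\sum g_iE_i\in D\fp$. Hence
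\begin{equation}\label{e:scalar}
\textstyle\sum g_ie_i\ \text{ acts on }D/D\fp\text{ as the scalar }-g\cdot\beta .
\end{equation}
In particular $M_A(\fp,\beta)=0$ unless $\beta\in\C A_J$.

The torus $T=(\C^*)^d$ acts on $\operatorname{Spec}R$ by $t\cdot\xi=(t^{a_j}\xi_j)_j$. Its general orbits in the zero set $\cV(\fp)$ have codimension $\delta(\fp)$. We call $\fp$ \emph{toral} if $\delta(\fp)=0$. In that case $\cV(\fp)$ is the closure of the orbit of a point $\rho$ with support $J$, and $\fp$ is homogeneous for the standard grading if and only if $J$ is homogeneous. For $\tau\subseteq J$ let $\rho_\tau$ be obtained from $\rho$ by setting the coordinates outside $\tau$ equal to zero, and put
$$O_\tau=T\cdot\rho_\tau,\qquad C_\tau=C_{\fp,\tau}=\{(x,\xi)\in\C^{2n}:\xi\in O_\tau,\ Ax\xi=0\},$$
where $x\xi=(x_j\xi_j)_j$. This is a smooth irreducible Lagrangian variety. It is stable under scaling of $\xi$ if and only if $\tau$ is homogeneous. The closure of its projection to $X$ is denoted by $\nabla_{\fp,\tau}$. It is the closure of the set of $x$ for which $\sum_{j\in\tau}\rho_jx_jt^{a_j}$ has a critical point on $T$.

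When working with a single toral prime we rescale the variables so that $\rho_j=1$ for $j\in J$. Then $\fp$ is generated by the toric ideal of $A_J$ and the $\partial_j$ with $j\notin J$.

\medskip\noindent\emph{$L$--characteristic varieties and umbrellas.}
A \emph{projective weight} is a vector $L=(u,v)\in\Q^{2n}$ with $u+v=c\one$ for some $c>0$. It filters $D$ by giving weight $u_j$ to $x_j$ and weight $v_j$ to $\partial_j$, and $\gr^LD=\C[x,\xi]$. The order filtration is $F=(0,\one)$. For a finitely generated $D$--module $M$, the support $\Ch^L(M)$ of $\gr^LM$ and the multiplicities of its components do not depend on the good filtration. They are additive in exact sequences; see \cite[Sections 3 and 4]{SW}.

For toral $\fp$, the \emph{umbrella} $\Phi^v_\fp$ consists of the sets $\{j\in J:\ell(a_j)=v_j\}$, where $\ell$ is a linear form on $\R A_J$ with $\ell(a_j)\le v_j$ for all $j\in J$. The members of $\Phi_\fp:=\Phi^{\one}_\fp$ are the faces of $\operatorname{conv}(0,A_J)$ that do not contain $0$, including the empty face. As in the pointed case \cite{SW},
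\begin{equation}\label{e:umb}
\cV(\ini_v\fp)=\bigcup_{\tau\in\Phi^v_\fp}O_\tau .
\end{equation}
Indeed, by curve selection the left side consists of the limits at $h=0$ of the arcs $(h^{v_j}t(h)^{a_j}\rho_j)_j$, where $t(h)$ is a point of $T$ over the field of Puiseux series. With $\ell=-\operatorname{ord}t$, the limit exists if and only if $\ell(a_j)\le v_j$ on $J$, and it then lies in the corresponding $O_\tau$.

\medskip\noindent\emph{Microlocal regularity and slopes.}
Let $\cE$ be the sheaf of microdifferential operators on $T^*X$ and $\cE(k)$ the subsheaf of operators of order at most $k$. Let $\Lambda$ be a smooth connected conic Lagrangian, disjoint from the zero section, and let $M$ be holonomic. We use the following known facts.

\smallskip\noindent(M1) \cite{KK}.
One says that $M$ is \emph{regular along $\Lambda$ at $q$} if, near $q$, the module $\cE\otimes_DM$ is generated by a coherent $\cE(0)$--submodule that is stable under the operators in $\cE(1)$ whose symbol of order one vanishes on $\Lambda$. The module $M$ is regular on an open set $U$ if and only if this holds at the general points of each component of $\Ch^F(M)\cap T^*U$ other than the zero section. Regularity passes to submodules, quotients and extensions. At points of $\PP^n\setminus X$, regularity refers to the direct image of $M$. Regularity in the algebraic sense is regularity on all of $\PP^n$.

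\smallskip\noindent(M2) \cite{La,LM}.
For rational $s>1$ there is a microcharacteristic variety $\Ch^s_\Lambda(M)\subset T^*\Lambda$, and a corresponding cycle. They depend only on $\cE\otimes_DM$ and are additive in exact sequences. The variety is Lagrangian. A component is \emph{bihomogeneous} if it is stable under scaling of the fibers of $T^*\Lambda$. We call $s$ a \emph{slope of $M$ along $\Lambda$} if some component that dominates $\Lambda$ is not bihomogeneous. If $M$ is regular along $\Lambda$ at general points, it has no slope along $\Lambda$.

Suppose that $\Lambda$ is open in the conormal bundle of $\{x_j=0:j\in\sigma\}$. Then $T^*\Lambda$ is an open subset of $\C^{2n}$, with projection $(x,\xi)\mapsto(x_{\bar\sigma},\xi_\sigma)$. The variety $\Ch^s_\Lambda(M)$ and its cycle are the restrictions of those for $L_s=F+(s-1)V$. Here $V$ gives weights $-1$ and $1$ to $x_j$ and $\partial_j$ for $j\in\sigma$, and weight $0$ to the other generators. A component is bihomogeneous if and only if it is stable under scaling of $\xi$.

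For a smooth hypersurface $Z=\{z=0\}$, the filtration $F+(s-1)V_Z$ defines the variety over the whole conormal bundle. If $\zeta$ is the symbol of $\partial_z$, a Lagrangian component contained in $\{z\zeta=0\}$ is the product of an axis of the $(z,\zeta)$--plane and a conic Lagrangian, so it is bihomogeneous. Hence the slopes along the conormal bundle are the usual slopes along $Z$ at a general point. By \cite{LM} they are the jumps of the Gevrey filtration of Mebkhout's irregularity sheaf \cite{Me} at such a point.

\smallskip\noindent(M3) \cite[Chapter II, \S3.3]{SKK}.
Let $y_i\in\cE(0)$ and $\eta_i\in\cE(1)$, for $1\le i\le n$, satisfy the commutation relations of the $x_i$ and $\partial_i$. Their symbols define a homogeneous symplectic transformation. Locally there is an isomorphism of filtered rings over it that sends $y_i,\eta_i$ to $x_i,\partial_i$. The notions in (M1) and (M2) are invariant under such \emph{quantized contact transformations}.

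\section{Reducing to the active primes}\label{s:red}

A \emph{Serre class} is a class of finitely generated $D$--modules that contains $0$ and is closed under submodules, quotients and extensions. Examples are the modules with $\Ch^L$ contained in a given closed set, and the holonomic modules that are regular near a given point. The next result replaces the inductions over toral filtrations in \cite{FC}; compare also \cite[Theorem 4.16]{SW}.

\begin{proposition}\label{p:AR}
Let $\cS$ be a Serre class.
\begin{enumerate}
\item[i)] If $\HH_0(N)\in\cS$, then $\HH_i(N)\in\cS$ for all $i$.
\item[ii)] If $0\to N'\to N\to N''\to0$ is exact, then $\HH_0(N)\in\cS$ if and only if $\HH_0(N')\in\cS$ and $\HH_0(N'')\in\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D[e]$ be the polynomial ring over $D$ in central variables $e_1,\dots,e_d$, and let $\fm=(e_1,\dots,e_d)$. We claim that, for finitely generated $D[e]$--modules $P'\subseteq P$, the condition $P/\fm P\in\cS$ implies $P'/\fm P'\in\cS$.

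The Rees ring of $\fm$ is a quotient of a polynomial ring over $D$, so it is Noetherian. Therefore the Artin--Rees lemma holds, and $P'\cap\fm^kP\subseteq\fm P'$ for some $k$. So $P'/\fm P'$ is a subquotient of $P/\fm^kP$. Each $\fm^jP/\fm^{j+1}P$ is a quotient of a finite sum of copies of $P/\fm P$, and the claim follows.

Take $P=D\otimes_RN$, so that $P/\fm P=\HH_0(N)$. The module $Z_i$ of Koszul $i$--cycles is a submodule of a finite sum of copies of $P$. Since $\fm$ kills $\HH_i(N)$, the latter is a quotient of $Z_i/\fm Z_i$. This proves i). As $D$ is free over $R$, we have $D\otimes_RN'\subseteq P$. So $\HH_0(N)\in\cS$ implies $\HH_0(N')\in\cS$. The rest of ii) follows from the right exactness of $\HH_0$.
\end{proof}

\begin{proposition}\label{p:red}
Let $\cS$ be a Serre class. Suppose that, for each active prime $\fp$ of $N$, the condition $M_A(\fp,\beta')\in\cS$ is independent of $\beta'\in\C A_{J(\fp)}$. Then $\HH_0(N)\in\cS$ if and only if $M_A(\fp,0)\in\cS$ for every active $\fp$.
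\end{proposition}

\begin{proof}
The module $N$ embeds in $\bigoplus N^\fp$ and surjects onto each summand. By Proposition \ref{p:AR} we may assume that $N$ is $\fp$--coprimary. Put $S=R/\fp$ and $N_k=(0:_N\fp^k)$. The quotient $U=N_k/N_{k-1}$ embeds in $\operatorname{Hom}_R(\fp^{k-1},N)$, so it is torsion-free over $S$.

A maximal $S$--linearly independent set of homogeneous elements of $U$ generates a submodule $U_0=\bigoplus_iS(\gamma_i)$. Some nonzero homogeneous $f\in S$ kills $U/U_0$. This gives graded inclusions
$$U_0\subseteq U\hookrightarrow U_0(\deg f),\qquad\deg f\in\C A_J.$$
All three modules therefore have the quasidegree set $\bigcup_i(-\gamma_i+\C A_J)$. Now $\HH_0(S(\gamma))=M_A(\fp,\beta-\gamma)$ vanishes when $-\beta\notin-\gamma+\C A_J$. In the other case $\fp$ is active, and by hypothesis this module lies in $\cS$ if and only if $M_A(\fp,0)$ does. By Proposition \ref{p:AR}, $\HH_0(U)\in\cS$ if and only if $-\beta\notin\qdeg U$ or $M_A(\fp,0)\in\cS$. Since $\qdeg N$ is the union of the sets $\qdeg N_k/N_{k-1}$, one more application of Proposition \ref{p:AR} finishes the proof.
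\end{proof}

\section{$L$--Characteristic variety for arbitrary parameters}\label{s:char}

Fix a projective weight $L=(u,v)$. After scaling we may assume that it is integral. For a $\Z^d$--graded domain $B$, let $\Gamma(B)$ be the group generated by the degrees of its nonzero homogeneous elements.

\begin{lemma}\label{l:deg}
Let $B$ be a finitely generated $\Z^d$--graded domain, $f\ne0$ a homogeneous element, and $\fq$ a minimal prime over $f$. Then $\Q\Gamma(B)=\Q\Gamma(B/\fq)+\Q\deg f$.
\end{lemma}

\begin{proof}
Invert the homogeneous elements outside $\fq$ to obtain a Noetherian domain $B'$. Its only graded prime containing $f$ is $\fq B'$. So $B'/fB'$ has a finite filtration by shifts of $B'/\fq B'$, and its degrees lie in finitely many cosets of $\Gamma(B/\fq)$. By Krull's intersection theorem, every nonzero homogeneous element of $B'$ has the form $f^kg$ with $g\notin fB'$. Hence the degrees of $B$ lie in finitely many cosets of $\Gamma(B/\fq)+\Z\deg f$. Applying this to the powers of a homogeneous element shows that a positive multiple of its degree lies in that group.
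\end{proof}

The following lemma contains the case of tori of Vinberg's inequality for the complexity of invariant subvarieties \cite{Vi}.

\begin{lemma}\label{l:compl}
Let $\fp$ be a graded prime. Then $\cV(\ini_v\fp)$ is empty or of pure dimension $\dim R/\fp$. Every graded prime $\fq\supseteq\ini_v\fp$ satisfies $\delta(\fq)\le\delta(\fp)$.
\end{lemma}

\begin{proof}
Let $B\subseteq(R/\fp)[h^{\pm1}]$ be generated by $h$ and the $\partial_jh^{v_j}$, with $\deg h=0$. It is a graded domain of dimension $\dim R/\fp+1$, and $B/hB=\C[\xi]/\ini_v\fp$. This gives the first statement. Lemma \ref{l:deg} with $f=h$ gives $\delta(\fq)=\delta(\fp)$ when $\fq$ is minimal over $\ini_v\fp$.

If $\fq'\subsetneq\fq$ are graded primes, choose a homogeneous $f\in\fq\setminus\fq'$ and a prime $\fq''\subseteq\fq$ minimal over $\fq'+(f)$. In passing from $\fq'$ to $\fq''$ the dimension drops by one, and by Lemma \ref{l:deg} the rank drops by at most one. So $\delta(\fq'')\le\delta(\fq')$, and we conclude by induction.
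\end{proof}

The use of an Euler characteristic in the next proof follows \cite[Section 4]{SW}.

\begin{proposition}\label{p:prime}
Let $\fp$ be a graded prime and $\beta\in\C A_J$. Then
$$\Ch^L(M_A(\fp,\beta))=\cV(\ini_v\fp,\,Ax\xi),$$
and this variety is empty or of pure dimension $n+\delta(\fp)$.
\end{proposition}

\begin{proof}
Let $W$ be the right side and $r=\rank A_J$. Choose $r$ independent rows of $A_J$. The corresponding entries $\mu_1,\dots,\mu_r$ of $Ax\xi$ cut out $W$ in $X\times\cV(\ini_v\fp)$. So every component of $W$ has dimension at least $n+\delta(\fp)$.

For the opposite bound, stratify $\cV(\ini_v\fp)$ by the support of $\xi$. A component of a stratum is dense in $\cV(\fq)$ for some graded prime $\fq\supseteq\ini_v\fp$. The fibers of $W$ over it have dimension $n-\rank A_{J(\fq)}$. This part of $W$ has dimension $n+\delta(\fq)\le n+\delta(\fp)$, by Lemma \ref{l:compl}.

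The inclusion $\Ch^L(M_A(\fp,\beta))\subseteq W$ is clear. Let $K$ be the Koszul complex on $D/D\fp$ of the $r$ chosen operators $e_i$. By \eqref{e:scalar}, $H_0(K)=M_A(\fp,\beta)$ and $H_i(K)$ is a direct summand of $\HH_i(R/\fp)$. With the natural filtration, $\gr K$ is the Koszul complex of $\mu_1,\dots,\mu_r$ on $\C[x,\xi]/(\ini_v\fp)$.

Let $C$ be a component of $W$, and write $\lambda$ for length at its generic point. By the dimension count, $\mu_1,\dots,\mu_r$ is a system of parameters at that point. Hence $\sum(-1)^i\lambda(H_i(\gr K))>0$, since this sum is the multiplicity of a parameter ideal \cite[Chapter IV, Theorem 1]{Se}.

Let $\widetilde H_i$ be the homology of the Rees complex of $K$, with Rees parameter $h$, and let $T_i$ be its $h$--torsion. Then $\widetilde H_i/T_i$ is the Rees module of a good filtration on $H_i(K)$. There are exact sequences of modules supported in $W$:
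\begin{gather*}
0\to\widetilde H_i/h\widetilde H_i\to H_i(\gr K)\to\ker(h|T_{i-1})\to0,\\
0\to T_i/hT_i\to\widetilde H_i/h\widetilde H_i\to\gr H_i(K)\to0.
\end{gather*}
Since $h$ is nilpotent on $T_i$, we have $\lambda(T_i/hT_i)=\lambda(\ker(h|T_i))$. It follows that $\sum(-1)^i\lambda(\gr H_i(K))>0$. So $C\subseteq\Ch^L(H_i(K))$ for some $i$. By Proposition \ref{p:AR} i), $C\subseteq\Ch^L(H_0(K))$.
\end{proof}

\begin{theorem}\label{t:char}
For every integer matrix $A$, every finitely generated graded module $N$, every $\beta\in\C^d$ and every projective weight $L=(u,v)$,
$$\Ch^L(\HH_0(N))=\bigcup_{\fp\ \mathrm{active}}\cV(\ini_v\fp,\,Ax\xi).$$
This set contains $\Ch^L(\HH_i(N))$ for all $i$. The term of a toral prime $\fp$ is the union of the $C_{\fp,\tau}$ with $\tau\in\Phi_\fp^v$.
\end{theorem}

\begin{proof}
For a closed set $W$, apply Propositions \ref{p:AR} and \ref{p:red} to the class of modules with $\Ch^L\subseteq W$. By Proposition \ref{p:prime}, the left side is contained in $W$ if and only if the right side is. The last statement is \eqref{e:umb}.
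\end{proof}

\begin{corollary}\label{c:hol}
Let $M=\HH_0(N)$.
\begin{enumerate}
\item[i)] If $M\ne0$, then $\dim\Ch^F(M)=n+\max\{\delta(\fp):\fp\text{ active}\}$.
\item[ii)] $M$ is holonomic if and only if all active primes are toral, and if and only if $M$ has finite rank.
\item[iii)] The varieties $\Ch^L(M)$ are stable under scaling of $\xi$ for all $L$ if and only if the minimal active primes are homogeneous for the standard grading.
\end{enumerate}
\end{corollary}

\begin{proof}
The cone $\cV(\ini_{\one}\fp)$ is nonempty. This gives i) and the first equivalence in ii). Over any $x\in X$, the fiber of $\cV(\ini_{\one}\fp,Ax\xi)$ is cut out of that cone by $\rank A_J$ linear equations, so it has dimension at least $\delta(\fp)$. Thus an active prime that is not toral makes the rank infinite.

In iii), sufficiency is clear from Theorem \ref{t:char}. For necessity take $L=(\one,0)$ and intersect with $x=0$. The result is the union of the $\cV(\fp)$ with $\fp$ active.
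\end{proof}

For binomial ideals and pointed $A$, part ii) is contained in \cite[Theorem 6.3]{DMM}. The proof of iii) also shows that the minimal active primes do not depend on the primary decomposition.

\section{Characterizing regularity at a point}\label{s:reg}

Until Theorem \ref{t:main}, $\fp$ is a toral prime and $J=J(\fp)$.

\begin{definition}
For a nonempty $\sigma\in\Phi_\fp$, let $\Sigma(\fp,\sigma)$ be the set of $s>1$ such that the polyhedron $Q_{\fp,\sigma}$ of \eqref{e:Q} has a vertex of the form $(\ell,s)$. For $(\ell,s)\in Q_{\fp,\sigma}$ put $\kappa(\ell)=\{j\in J\setminus\sigma:\ell(a_j)=1\}$.
\end{definition}

\begin{lemma}\label{l:vertex}
Let $s>1$. For $(\ell,s)\in Q_{\fp,\sigma}$, the set $\sigma\cup\kappa(\ell)$ is homogeneous if and only if some linear form is $0$ on $\sigma$ and $1$ on $\kappa(\ell)$. Moreover, $s\in\Sigma(\fp,\sigma)$ if and only if $\sigma\cup\kappa(\ell)$ is not homogeneous for some $(\ell,s)\in Q_{\fp,\sigma}$.
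\end{lemma}

\begin{proof}
Consider the pairs $(b,b')$ such that some linear form equals $b$ on $\sigma$ and $b'$ on $\kappa(\ell)$. They form a subspace of $\R^2$ containing $(s,1)$. So it contains either all or none of $(1,1)$, $(0,1)$ and $(1,0)$. This proves the first statement.

The subspace omits $(1,0)$ exactly when the height is constant on the smallest face of $Q_{\fp,\sigma}$ containing $(\ell,s)$. This is the case at a vertex. Conversely, a face of constant height contains no line, because the direction of such a line would vanish on all of $A_J$. So it contains a vertex.
\end{proof}

The next lemma turns $C_\sigma$ into an open part of the conormal bundle of a coordinate subspace.

\begin{lemma}\label{l:straight}
Let $\emptyset\ne\sigma\in\Phi_\fp$. There are an integer $d\times n$ matrix $B$, a subset $\sigma'\subseteq\sigma$ and a $B$--graded toral prime $\fp'$, with $J(\fp')=\sigma'\cup(J\setminus\sigma)$, such that the following hold.
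\begin{enumerate}
\item[i)] We have $b_j=a_j$ for $j\notin\sigma$. The $b_j$ with $j\in\sigma'$ form a basis of $\Z A_\sigma$ and have the same affine span as $A_\sigma$. In particular $Q_{\fp',\sigma'}=Q_{\fp,\sigma}$. If $A$ is pointed, then $B$ can be chosen pointed.
\item[ii)] A quantized contact transformation, independent of $\beta$, takes $C_{\fp,\sigma}$ to $C_{\fp',\sigma'}$ and $\cE\otimes M_A(\fp,\beta)$ to $\cE\otimes M_B(\fp',\beta)$ near each point of $C_{\fp,\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j_0\in\sigma$, and let $K$ be the lattice generated by the differences $a_i-a_j$ with $i,j\in\sigma$. Since $\sigma$ is homogeneous, $\Z A_\sigma=K\oplus\Z a_{j_0}$. The lattice $\{w\in\Z^\sigma:|w|=0\}$ maps onto $K$. So we can choose a basis $(w_j)_{j\in\sigma\setminus j_0}$ of it and a set $\sigma'$, with $j_0\in\sigma'\subseteq\sigma$, such that the $Aw_j$ with $j\in\sigma'\setminus j_0$ form a basis of $K$ and the other $Aw_j$ vanish. Put $w_{j_0}=0$, and let $b_j=a_{j_0}+Aw_j$ for $j\in\sigma$. If a linear form is positive on $A$, choose the signs of the $w_j$ so that it is nonnegative on the $Aw_j$. This proves i).

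Define
$$\eta_j=\partial_{j_0}\partial^{w_j}\ \ (j\in\sigma'),\qquad\eta_j=\partial_{j_0}(\partial^{w_j}-1)\ \ (j\in\sigma\setminus\sigma'),\qquad\eta_j=\partial_j\ \ (j\notin\sigma).$$
The map $\xi\mapsto\eta(\xi)$ is an open embedding of $\{\xi_j\ne0:j\in\sigma\}$ in $\C^n$. It is homogeneous of degree one, and equivariant for the actions of $T$ given by $A$ and $B$. Put
$$y_i=\sum_kx_k\,\frac{\partial\xi_k}{\partial\eta_i}(\partial)\in\cE(0).$$
The anti-isomorphism $x_k\mapsto\partial/\partial\xi_k$, $\partial_k\mapsto\xi_k$ sends $y_i$ to the vector field $\partial/\partial\eta_i$. Hence the $y_i$ and $\eta_i$ satisfy the relations required in (M3). By equivariance, $E_i=\sum_jb_{ij}y_j\eta_j$.

Let $J'=\sigma'\cup(J\setminus\sigma)$. The embedding sends the indicator vectors of $J$ and $\sigma$ to those of $J'$ and $\sigma'$. Let $\fp'\subset\C[\eta]$ be the ideal of the orbit of the indicator vector of $J'$. Then $\fp$ and $\fp'$ generate the same ideal of $R[\partial_j^{-1}:j\in\sigma]$, and $O_\sigma$ is sent to $O_{\sigma'}$. This proves ii).
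\end{proof}

To see a slope at general points we need a component that dominates. We construct one with the iterated circuits that Esterov \cite{Es} used to study dual defect.

\begin{lemma}\label{l:dom}
Let $\sigma\subseteq\tau\subseteq J$, where $\sigma$ may be empty and $A_\sigma$ has independent columns. Let $\bar a_j$ be the class of $a_j$ modulo $\R A_\sigma$, and suppose that $(\bar a_j)_{j\in\tau\setminus\sigma}$ is not homogeneous. Then there is a linear form $\phi$, zero on $\sigma$ and with values in $\{0,1\}$ on $\tau$, such that $\tau'=\{j\in\tau:\phi(a_j)=0\}$ has the following properties. The family $(\bar a_j)_{j\in\tau'\setminus\sigma}$ is not homogeneous, and the map $C_{\tau'}\to\C^n$, $(x,\xi)\mapsto(x_{\bar\sigma},\xi_\sigma)$, is dominant.
\end{lemma}

\begin{proof}
For a subspace $U$ of the quotient put $G(U)=\{j\in\tau\setminus\sigma:\bar a_j\in U\}$. Call $U$ \emph{good} if there is a relation $\sum_{j\in G(U)}u_j\bar a_j=0$ for which the tensor $H(u)=\sum u_j\,\bar a_j\otimes\bar a_j\in U\otimes U$ is nondegenerate. A good $U$ is spanned by $G(U)$. The zero subspace is good.

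Let $U$ be good. Suppose that the classes $c_j$ modulo $U$ of the remaining $\bar a_j$, $j\in\tau\setminus(\sigma\cup G(U))$, are not homogeneous. Circuits span all relations, so there is a circuit relation $\sum w_jc_j=0$ with $|w|\ne0$. The tensor $\sum w_j\,c_j\otimes c_j$ is nondegenerate on the span of this circuit. Indeed, if $\sum w_jg(c_j)c_j=0$ for a linear form $g$, then $g$ is constant on the circuit, and the constant is zero because $|w|\ne0$.

Let $U'\supsetneq U$ be the preimage of that span. Lift $w$ to a relation $\tilde w$ among the $\bar a_j$ by adding terms indexed by $G(U)$. In a basis of $U'$ adapted to $U$,
$$H(u+\epsilon\tilde w)=\begin{pmatrix}H(u)+O(\epsilon)&O(\epsilon)\\O(\epsilon)&\epsilon\sum w_j\,c_j\otimes c_j\end{pmatrix}.$$
This is nondegenerate for small $\epsilon\ne0$, so $U'$ is good.

Starting from $U=0$, the process ends with a good $U$ and a form $\phi$ that vanishes on $U$ and equals $1$ on the remaining vectors. Then $\tau'=\sigma\cup G$ with $G=G(U)$. If at least one step was made, $G$ contains the first circuit. Otherwise $G$ is nonempty and consists of zero vectors. In both cases $(\bar a_j)_{j\in G}$ is not homogeneous.

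A relation $u$ among the $\bar a_j$, $j\in G$, extends uniquely to a relation among the $a_j$, $j\in\tau'$. The points of $C_{\tau'}$ are given by $\xi_j=t^{a_j}$ and $x_j=u_jt^{-a_j}$ for $j\in\tau'$, the other $x_j$ being free. At $t=1$, the differential of $(t,u)\mapsto(\xi_\sigma,x_G)$ is
$$(g,\dot u)\longmapsto\big((g(a_j))_{j\in\sigma},\ (\dot u_j-u_jg(a_j))_{j\in G}\big).$$
The first component is onto. On the forms $g$ that vanish on $\sigma$, the second component modulo the relations $\dot u$ is $g\mapsto-H(u)g\in U\otimes\C$. This is onto when $H(u)$ is nondegenerate.
\end{proof}

\begin{proposition}\label{p:micro}
Let $\beta\in\C A_J$, $\emptyset\ne\sigma\in\Phi_\fp$, $\Lambda=C_\sigma$ and $M=M_A(\fp,\beta)$.
\begin{enumerate}
\item[i)] The varieties $\Ch^s_\Lambda(M)$ do not depend on $\beta$. The set of slopes of $M$ along $\Lambda$ is $\Sigma(\fp,\sigma)$.
\item[ii)] $M$ is regular along $\Lambda$ at general points if and only if $\Sigma(\fp,\sigma)=\emptyset$.
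\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:straight} we may assume that $A_\sigma$ has independent columns. Then
$$\Lambda=\{x_j=0,\ \xi_j\ne0\ \ (j\in\sigma),\quad\xi_j=0\ \ (j\notin\sigma)\}.$$
By (M2) and Theorem \ref{t:char}, $\Ch^s_\Lambda(M)$ is the union of the $C_{\sigma\cup\kappa(\ell)}$ with $(\ell,s)\in Q_{\fp,\sigma}$. If $s\notin\Sigma(\fp,\sigma)$, all of them are bihomogeneous by Lemma \ref{l:vertex}. If $s\in\Sigma(\fp,\sigma)$, take $\ell$ with $\tau=\sigma\cup\kappa(\ell)$ not homogeneous. By Lemma \ref{l:vertex}, Lemma \ref{l:dom} applies and gives $\phi$ and $\tau'$. For small $\epsilon>0$ we have $(\ell-\epsilon\phi,s)\in Q_{\fp,\sigma}$ and $\tau'=\sigma\cup\kappa(\ell-\epsilon\phi)$. So $C_{\tau'}$ is dense in a component that dominates $\Lambda$ and is not bihomogeneous. This proves i), and by (M2) also the necessity in ii).

Assume now that $\Sigma(\fp,\sigma)=\emptyset$. Let $\nu\subseteq J\setminus\sigma$ be a nonempty set such that some linear form is $0$ on $\sigma$ and $1$ on $\nu$. The $n$--dimensional variety $C_{\sigma\cup\nu}$ is stable under scaling of $(x_\sigma,\xi_{\bar\sigma})$, and this action has no fixed point on it. So its projection to $\Lambda$ is not dense. Fix $q\in\Lambda$ outside the closures of all these projections. We work with germs at $q$.

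Let $m$ be the class of $1$ in $\cE\otimes M$. Put $\vartheta_j=x_j\partial_j$ for $j\in\sigma$ and $\vartheta_j=\partial_j$ for $j\notin\sigma$. These operators commute. Together with $1$, they generate over $\cE(0)$ the operators in $\cE(1)$ whose symbol of order one vanishes on $\Lambda$. Define
$$\cM_k=\sum_{|\alpha|\le k}\cE(0)\vartheta^\alpha m\quad(k\ge0),\qquad\cM_k=\cE(k)m\quad(k<0).$$
Then $\vartheta_j\cM_k\subseteq\cM_{k+1}$ and $\cE(-1)\cM_k\subseteq\cM_{k-1}$. By (M1) it suffices to prove that $\cM_k=\cM_{k-1}$ for large $k$.

The sum $\mathcal G=\bigoplus_{k\ge0}\cM_k/\cM_{k-1}$ is a cyclic graded module over $\mathcal O[z_1,\dots,z_n]$. Here $\mathcal O$ is the local ring $\cE(0)/\cE(-1)$, with maximal ideal $\fm_q$, and $z_j$ acts as $\vartheta_j$. By Nakayama's lemma it is enough to show that any $z\in\C^n$ in the support of $\mathcal G/\fm_q\mathcal G$ is zero.

Given such a $z$, let $(x,\xi)\in T^*\Lambda$ be the point over $q$ with $x_j\xi_j=z_j$ for $j\in\sigma$ and $\xi_j=z_j$ for $j\notin\sigma$. The Euler equations give $Ax\xi=0$. Also $\xi_j=0$ for $j\notin J$. Let $u\in\Z^J$ satisfy $A_Ju=0$. Write $u=u'+u^+-u^-$, where $u'$ is supported on $\sigma$ and $u^\pm\ge0$ have disjoint supports in $J\setminus\sigma$. Then
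$$\partial^{u^+}m=\partial^{-u'}\partial^{u^-}m,\qquad|u^-|=k+|u'|-|u|,\quad\text{where }k=|u^+|.$$
Suppose that $|u|\ge0$ and $|u'|\ge0$. If $|u|>0$, the right side lies in $\cE(-|u'|)\cM_{|u^-|}\subseteq\cM_{k-1}$. If $|u|=0<|u'|$, it has the form $P\vartheta^\alpha m$, where $|\alpha|=k$ and $P\in\cE(0)$ has symbol vanishing at $q$. If $|u|=|u'|=0$, the operator $\partial^{-u'}$ has order zero and $|u^-|=k$. We obtain
\begin{equation}\label{e:rel}
\xi^{u^+}=0\ \text{ if }(|u|,|u'|)\ne(0,0),\qquad\xi^{u^+}=\xi^{-u'}\xi^{u^-}\ \text{ if }|u|=|u'|=0 .
\end{equation}

Let $\nu=\{j\notin\sigma:\xi_j\ne0\}$. Consider the following system in the unknowns $\ell,b,b'$:
$$b>0,\quad b'>0,\quad\ell=b+b'\text{ on }\sigma,\quad\ell=b\text{ on }\nu,\quad\ell\le b\text{ on }J\setminus(\sigma\cup\nu).$$
Suppose that it has no solution. Motzkin's transposition theorem then gives an integer relation $u$ with $u_j\le0$ outside $\sigma\cup\nu$, and with $|u|$ and $|u'|$ nonnegative and not both zero. The support of $u^+$ lies in $\nu$, which contradicts \eqref{e:rel}. So there is a solution, which we scale to have $b=1$. It is a point $(\ell,s)\in Q_{\fp,\sigma}$ with $s>1$ and $\nu\subseteq\kappa(\ell)$.

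Since $\Sigma(\fp,\sigma)$ is empty, Lemma \ref{l:vertex} shows that $\sigma\cup\nu$ is homogeneous and that some linear form is $0$ on $\sigma$ and $1$ on $\nu$. Every relation $u$ supported on $\sigma\cup\nu$ therefore has $|u|=|u'|=0$, and \eqref{e:rel} gives $\xi^u=1$. So $\xi\in O_{\sigma\cup\nu}$ and $(x,\xi)\in C_{\sigma\cup\nu}$. By the choice of $q$, the set $\nu$ is empty. Now $Ax\xi=0$ reads $\sum_{j\in\sigma}z_ja_j=0$, and hence $z=0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ be any integer matrix, $N$ a finitely generated graded $R$--module and $\beta\in\C^d$. Suppose that $M=\HH_0(N)$ is holonomic, that is, all active primes are toral. Let $(\fp,\sigma)$ run over the pairs with $\fp$ active and $\emptyset\ne\sigma\in\Phi_\fp$.
\begin{enumerate}
\item[i)] $M$ is regular in a neighborhood of $p\in X$ if and only if
$$p\notin\bigcup_{\Sigma(\fp,\sigma)\ne\emptyset}\nabla_{\fp,\sigma}.$$
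The union is unchanged if only the $\nabla_{\fp,\sigma}$ that are hypersurfaces are kept.
\item[ii)] Let $Z\subsetneq X$ be an irreducible subvariety. The set of slopes of $M$ along the conormal variety of $Z$ is
$$\bigcup_{\nabla_{\fp,\sigma}=Z}\Sigma(\fp,\sigma).$$
If $Z$ is a hypersurface, this is the set of slopes of $M$ along $Z$ at a general point.
\item[iii)] If all active primes are homogeneous, $M$ is regular on $\PP^n$. Otherwise $M$ is irregular at every point of $H=\PP^n\setminus X$, and its only slope along $H$ at a general point is $2$.
\end{enumerate}
Wherever $M$ is regular, so are all the $\HH_i(N)$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:char}, the components of $\Ch^F(M)$ other than the zero section are the $\overline{C_{\fp,\sigma}}$. Each is an irreducible conic Lagrangian, so it is the conormal variety of $\nabla_{\fp,\sigma}$.

For a single toral prime $\fp$ and any $\beta'\in\C A_J$, the first statement of i) holds for $M_A(\fp,\beta')$ by (M1) and Proposition \ref{p:micro} ii). The condition does not involve $\beta'$. So Proposition \ref{p:red}, applied to the modules that are regular near $p$, gives that statement for $M$.

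It suffices to prove the second statement of i) for one prime $\fp$ and one $\beta'\in\C A_J$. Choose $\beta'$ outside the countably many affine spaces $\gamma+\C A_\tau$ with $\gamma\in\Z^d$, $\tau\subseteq J$ and $\rank A_\tau<\rank A_J$. We recall why $M'=M_A(\fp,\beta')$ is then simple.

Invert the $\partial_j$ with $j\in J$. The Fourier transform of the resulting module is the direct image of a rank one connection under the closed embedding of $O_J$ in $\{\xi_j\ne0:j\in J\}$, so it is simple. If $M'$ were not simple, this localization would kill a nonzero subquotient. Subquotients are graded, because $E$ acts on $M'_\alpha$ as $\beta'+\alpha$. So this subquotient would contain an element of some degree $\alpha$ whose annihilator in $R$ is a graded prime $\fq\supsetneq\fp$. For $gA_{J(\fq)}=0$, the operator $\sum g_iE_i$ kills that element. Hence $\beta'+\alpha\in\C A_{J(\fq)}$. This is impossible, since $\rank A_{J(\fq)}\le\dim R/\fq<\rank A_J$.

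As $\Ch^F(M')$ contains the zero section, $M'$ embeds in the meromorphic connection $M'[1/f]$, where $f\neq0$ vanishes on its singular locus. Suppose that $p$ lies on no hypersurface $\nabla_{\fp,\sigma}$ with $\Sigma(\fp,\sigma)\ne\emptyset$. Near $p$, the modules $M'$ and $M'[1/f]$ are then regular outside a set of codimension two. A meromorphic connection that is regular at the general points of its polar divisor is regular \cite[II, Th\'eor\`eme 4.1]{De}. So $M'$ is regular near $p$, and i) is proved.

For ii), let $\Lambda$ be a small enough dense open subset of the conormal variety of $Z$. If $Z$ is not one of the $\nabla_{\fp,\sigma}$ for a given $\fp$, then $\cE\otimes M_A(\fp,\beta')$ vanishes on $\Lambda$. In all cases $\Ch^s_\Lambda(M_A(\fp,\beta'))$ is independent of $\beta'\in\C A_J$, by Proposition \ref{p:micro} i). Apply Proposition \ref{p:red} to the holonomic modules with $\Ch^s_\Lambda$ contained in a given closed set. It gives
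$$\Ch^s_\Lambda(M)=\bigcup_{\fp\ \mathrm{active}}\Ch^s_\Lambda(M_A(\fp,0)).$$
All these varieties have pure dimension $n$, so ii) follows from Proposition \ref{p:micro} i).

If $\fp$ is homogeneous, $M_A(\fp,\beta')$ is regular on $\PP^n$ by Hotta's theorem \cite[II, 6.2]{Ho}. With Proposition \ref{p:red} this gives the first statement of iii).

For the second, use the chart with coordinates $z=1/x_1$ and $x_j/x_1$ for $j>1$. There the $V$--filtration along $H$ has weights $(\one,-\one)$, so $F+(s-1)V=((s-1)\one,(2-s)\one)$. Components contained in $\{z=0\}$ are bihomogeneous by (M2). By Theorem \ref{t:char}, the others come from the $C_{\fp,\tau}$ with $\tau\in\Phi_\fp^{(2-s)\one}$. For $s\ne2$ every such $\tau$ is homogeneous, so $s$ is not a slope.

Let $s=2$, and let $\fp$ be active and not homogeneous. Apply Lemma \ref{l:dom} with $\sigma=\emptyset$ and $\tau=J$. The resulting set $\tau'$ belongs to $\Phi^0_\fp$, as the form $-\phi$ shows. It is not homogeneous, and $C_{\tau'}$ dominates $X$. So $2$ is a slope at the general points of $H$. The irregular locus is closed, so it contains $H$.

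The last statement of the theorem is Proposition \ref{p:AR} i).
\end{proof}

\begin{remark}
Let $A$ be pointed. A toral prime that is not homogeneous gives a slope at the origin along some coordinate subspace \cite[Corollary 3.16]{SW}. So regularity on $\PP^n$ is equivalent to regularity at $0$, and we recover \cite[Theorem 3.7]{FC}. This equivalence fails in general. For $A=(1,-1)$ and $\fp=\langle\partial_1\partial_2-1\rangle$, both polyhedra $Q_{\fp,\{j\}}$ have their only vertex at height $-1$. The module is regular on $\C^2$ and irregular at infinity.
\end{remark}

\begin{example}\label{ex:cubic}
Let $\fp$ be the toric ideal of
$$A=\begin{pmatrix}3&2&1&0&1\\0&1&2&3&1\end{pmatrix}.$$
The nonempty members of $\Phi_\fp$ are $\{1\}$, $\{4\}$ and $\sigma=\{1,2,3,4\}$. So the singular locus is $x_1x_4\Delta=0$, where $\Delta$ is the discriminant of the binary cubic with coefficients $x_1,\dots,x_4$. The polyhedra of $\{1\}$ and $\{4\}$ have a single vertex, at height $1$. The polyhedron of $\sigma$ is the half-line $\ell=(s/3,s/3)$, $s\le3/2$. For every $\beta$, the irregular locus in $X$ is therefore exactly $\{\Delta=0\}$, and the only slope along it is $3/2$. There is no slope at the general point of any coordinate hyperplane.
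\end{example}

\section{On the irregularity along an arbitrary hypersurface}\label{s:irr}

In this section $A$ is pointed of rank $d$. We assume that every associated prime of $N$ with $\rank A_J=d$ is toral. These primes are then minimal, and they are the active ones for generic $\beta$. Let $\mu_\fp$ be the length of the localization $N_\fp$.

For such a prime and $\emptyset\ne\sigma\in\Phi_\fp$, let $k_1,\dots,k_{d-r}$ be a basis of the lattice $K$ generated by the differences $a_i-a_j$ with $i,j\in\sigma$. Normalize the volume on $\R^d/\R K$ so that the simplex with vertices $0,w_1,\dots,w_r$ has volume
$$|\det(k_1,\dots,k_{d-r},w_1,\dots,w_r)|,$$
the determinant being taken in a basis of $\Z A_J$. For a vertex $(\ell,s)$ of $Q_{\fp,\sigma}$, let $\vol(\ell)$ be the volume of the convex hull of $0$ and the images of the $a_j$ with $j\in\kappa(\ell)$.

We write $\Irr^{(s)}_Z(M)$ for the irregularity complex of Gevrey order $s$ along $Z$ \cite{Me}. At a general point of $Z$ it is concentrated in degree zero.

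\begin{theorem}\label{t:irr}
Let $\beta$ be generic, $Z\subset X$ an irreducible hypersurface, $p\in Z$ a general point and $s\ge1$. Then
$$\dim_\C\HH^0\big(\Irr_Z^{(s)}(\HH_0(N))\big)_p=\sum_{\nabla_{\fp,\sigma}=Z}\mu_\fp\sum_{(\ell,s')}\vol(\ell),$$
where $\fp$ is active and the inner sum runs over the vertices $(\ell,s')$ of $Q_{\fp,\sigma}$ with $1<s'\le s$.
\end{theorem}

\begin{proof}
A graded prime filtration of $N$ contains $\mu_\fp$ shifts of $R/\fp$ for each active $\fp$. For generic $\beta$ these have no higher Euler--Koszul homology \cite{MMW}. The other factors have quasidegree sets of dimension less than $d$, so they have no homology at all. By additivity it is enough to treat $M=M_A(\fp,\beta)$. We may also assume that $Z=\nabla_{\fp,\sigma}$, for otherwise $M$ is smooth at $p$. Such a $\sigma$ is unique, being the support of the general conormal vector of $Z$.

Take local coordinates $(z,w)$ with $Z=\{z=0\}$, and let $(\zeta,\omega)$ be the dual coordinates. Let $m(s)$ and $m_0(s)$ be the multiplicities of $\{z=\omega=0\}$ and $\{\zeta=\omega=0\}$ in the microcharacteristic cycle of type $s$ along $Z$. The index theorem of Laurent and Mebkhout \cite[Lemme 1.1.2 and Section 2.3]{LM} says that the dimension we want is
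\begin{equation}\label{e:LM}
(m-m_0)(1+\epsilon)-(m-m_0)(s+\epsilon),\qquad0<\epsilon\ll1.
\end{equation}

We first compare the jumps of $m$ and $m_0$ at a rational number $s>1$. Any other component that dominates $Z$ has $z\zeta\not\equiv0$, by (M2). It is stable under the action with weights $(1-s,s,1)$ on $(z,\zeta,\omega)$. Its fiber over a general $w$ is therefore a union of curves
$$z^a\zeta^b=c\ne0,\qquad\omega=z\zeta\,\omega_0,$$
where $b/a=(s-1)/s$ in lowest terms. We have $\gr^{L_s\pm\epsilon V}=\gr^{\pm V}\gr^{L_s}$ \cite[Lemma 2.1.6]{SST}. So the cycles of types $s-\epsilon$ and $s+\epsilon$ are the limits of the cycle of type $s$ under $(z,\omega)\mapsto(\lambda z,\lambda\omega)$, as $\lambda\to0$ and $\lambda\to\infty$. Each curve tends to $a\{z=\omega=0\}+b\{\zeta=\omega=0\}$ in the first case and disappears in the second. Since $a-b=a/s$, the drop of $m-m_0$ at $s$ is $(m(s-\epsilon)-m(s+\epsilon))/s$. By \eqref{e:LM} it remains to prove that
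\begin{equation}\label{e:jump}
m(s-\epsilon)-m(s+\epsilon)=s\sum_{(\ell,s)\ \mathrm{vertex}}\vol(\ell).
\end{equation}

The number $m(s)$ is the multiplicity of the zero section of $T^*\Lambda$, for $\Lambda=C_\sigma$. So it is invariant under the transformation of Lemma \ref{l:straight}, where we choose $B$ pointed. That transformation preserves $\Z A_J$, $\Z A_\sigma$ and $K$, and we rename $B,\sigma'$ as $A,\sigma$. Let $\pi$ be the projection to $\R^d/\R A_\sigma$. For generic $\beta$, \cite[Theorems 4.21 and 4.28]{SW} give
$$m(s)=\sum_\tau[\Z A_J:\Z A_\tau]\,[\Z A_\tau\cap\Q A_\sigma:\Z A_\sigma]\,\vol_{\pi(\Z A_\tau)}(P_\tau\setminus P'_\tau).$$
Here $\tau$ runs over the members of rank $d$ of the umbrella of $L_s$ that contain $\sigma$. The polytopes $P_\tau$ and $P'_\tau$ are the convex hulls of $\pi(\tau)$ and $\pi(\tau\setminus\sigma)$, and the volume is normalized by the indicated lattice.

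If $s\notin\Sigma(\fp,\sigma)$, these $\tau$ correspond to the edges of $Q_{\fp,\sigma}$ that cross the height $s$. By Lemma \ref{l:vertex}, each $P'_\tau$ has volume zero. So $m(s)=\sum_\tau\vol'(P_\tau)$, where $\vol'$ gives the simplex with vertices $0,w_2,\dots,w_r$ the volume $|\det(k_1,\dots,k_{d-r},a_\sigma,w_2,\dots,w_r)|$. Here $a_\sigma$ is any column in $\sigma$.

Now let $(\ell,s)$ be a vertex with $s>1$. The images in $\R^d/\R K$ of the columns in $\kappa(\ell)$ span a polytope of dimension $r-1$ in the hyperplane $\ell=1$. The projection $\pi$ maps this hyperplane isomorphically onto $\R^d/\R A_\sigma$ and sends $a_\sigma/s$ to the origin. Let $\Pi$ be the image of the polytope.

The edges of $Q_{\fp,\sigma}$ at the vertex correspond to the facets of $\Pi$. The direction of an edge is a form $\phi$ that is nonpositive on $\kappa(\ell)$ and vanishes on the facet, and the height changes along it at the rate $\phi(a_\sigma)$. So the edge descends if the origin is on the inner side of the facet, and ascends if it is on the outer side. The corresponding $P_\tau$ is the pyramid over the facet with apex $0$. The signed volumes of these pyramids add up to $\vol'(\Pi)$, which is therefore the contribution of the vertex to the left side of \eqref{e:jump}. This also holds for $r=1$, when $\Pi$ is a point and there is a single, descending edge.

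Finally, let $w_1,\dots,w_r$ be the vertices of a simplex in the hyperplane $\ell=1$. Since $\ell(a_\sigma)=s$, in $\R^d/\R K$ we have
$$a_\sigma\wedge(w_2-w_1)\wedge\dots\wedge(w_r-w_1)=s\;w_1\wedge\dots\wedge w_r .$$
Hence $\vol'(\Pi)=s\vol(\ell)$, which proves \eqref{e:jump}.
\end{proof}

For $Z=\{x_i=0\}$ we have $\sigma=\{i\}$ and $K=0$, and Theorem \ref{t:irr} becomes \cite[Theorem 5.1]{FC}.

\begin{example}
In Example \ref{ex:cubic} we have $K=\Z(1,-1)$ and $\kappa(\ell)=\{5\}$ at the vertex. So $\vol(\ell)=|\det((1,-1),(1,1))|=2$. For generic $\beta$, the irregularity along $\Delta=0$ has dimension $2$ at a general point when $s\ge3/2$, and it vanishes when $s<3/2$.
\end{example}

\end{document}
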